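\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lmax}{L_{\max}}
\newcommand{\Lmed}{L_{\mathrm{med}}}
\newcommand{\Lmin}{L_{\min}}

\begin{document}

\title[The Zakharov system on $\R\times\T$ and $\R^2\times\T$]{Sharp local well-posedness for the Zakharov system on $\R\times\T$ and $\R^2\times\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find, up to the endpoint, the lowest Sobolev regularity at which the Zakharov system on the waveguides $\R\times\T$ and $\R^2\times\T$ has a smooth flow map. The answer depends on the ion sound speed $c$. The system is locally well-posed in $H^s\times H^{s-\frac12}\times H^{s-\frac32}$ for
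\[
s>\tfrac14\quad\text{if }c\notin\Z,\qquad\qquad s>\tfrac12\quad\text{if }c\in\Z,
\]
and below these exponents the flow map is not $C^2$. The exponent $\frac14$ lies halfway between the Euclidean value $0$ and the periodic value $\frac12$. The proof rests on a trilinear estimate, obtained by decomposing the resonant set and applying a nonlinear Loomis--Whitney inequality on either horizontal or vertical planes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and Motivations}

This paper concerns the Cauchy problem for the Zakharov system
\begin{equation}\label{eq:Z}
\begin{cases}
i\partial_tu+\Delta u=nu,\\
\partial_t^2n-c^2\Delta n=\Delta|u|^2,\\
(u,n,\partial_tn)|_{t=0}\in\cH^{s,l}:=H^s\times H^l\times H^{l-1},
\end{cases}
\end{equation}
on $\R^{d-1}\times\T$, where $d\in\{2,3\}$ and $\T=\R/2\pi\Z$. The function $u$ is complex, $n$ is real, and $c>0$ is the ion sound speed. Fixing the period loses nothing: by scaling, period $2\pi\lambda$ with speed $c$ is equivalent to period $2\pi$ with speed $c\lambda$.

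Results for \eqref{eq:Z} are usually compared on the line $l=s-\frac12$. On that line the theory is well understood for Euclidean spaces and tori of dimension at most three. After the works \cite{BC,GTV}, Bejenaru, Herr, Holmer and Tataru \cite{BHHT} proved local well-posedness in
\[
L^2\times H^{-\frac12}\times H^{-\frac32}\qquad\text{on }\R^2,
\]
and Bejenaru and Herr \cite{BH} treated all $s>0$ on $\R^3$. On the circle, Takaoka \cite{Tak} reached $s=0$ for $c\notin\Z$ and $s=\frac12$ for $c\in\Z$. On the two-dimensional torus this distinction disappears. Kishimoto \cite{Kis} proved local well-posedness in
\[
H^{\frac12}\times L^2\times H^{-1}\qquad\text{on }\T^2,
\]
and showed that the contraction method can go no lower. On $\T^3$ the range $s>\frac12$ is due to Kinoshita, Nakamura and Sanwal \cite{KNS}.

Waveguides lie between these geometries. Deng, H.~Wang, Y.~Wang and Zhao \cite{DWWZ} recently obtained a local theory for \eqref{eq:Z} on $\R^m\times\T^n$ from shell-type Strichartz estimates, in parallel with \cite{KNS}. The optimal regularity has remained open. To our knowledge, no result with $l<0$ is available on any domain of dimension $d\ge2$ that has a periodic direction. For the cubic Schr\"odinger equation in two dimensions, one unbounded direction is enough to restore the Euclidean estimate \cite{TT}, and one might expect the same here.

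Our main result (Theorem \ref{thm:lwp}) shows that this is not so. For $c\notin\Z$, the unbounded directions recover exactly half of the gap between the torus and Euclidean space. For $c\in\Z$ they recover nothing. The answer is the same on the cylinder $\R\times\T$ and on the slab $\R^2\times\T$.

System \eqref{eq:Z} was introduced in \cite{Zak} to describe Langmuir waves in a plasma. The cylinder is the natural setting for transverse perturbations of its one-dimensional solutions, and the slab models a plasma layer.

\subsection{Statement of main results}

Throughout, we put
\[
\gamma=\tfrac14\quad\text{if }c\notin\Z,\qquad\qquad\gamma=0\quad\text{if }c\in\Z .
\]
Spatial frequencies are written $k=(\xi,\eta)\in\R^{d-1}\times\Z$, and space-time frequencies $\zeta=(\tau,k)$. We begin with an estimate for the interaction of one acoustic wave and two Schr\"odinger waves.

\begin{theorem}[Trilinear estimate]\label{thm:tri}
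Let $d\in\{2,3\}$, and let $N_j,L_j\ge1$ be dyadic. Suppose that $g_0,g_1,g_2\in L^2(\R\times\R^{d-1}\times\Z)$ have norm one and that, for one choice of sign,
\[
\operatorname{supp}g_0\subset\{|k|\approx N_0,\ |\tau\pm c|k||\approx L_0\},\qquad
\operatorname{supp}g_j\subset\{|k|\approx N_j,\ |\tau+|k|^2|\approx L_j\},\quad j=1,2 .
\]
Then
\[
I:=\iint|g_0(\zeta_1-\zeta_2)g_1(\zeta_1)g_2(\zeta_2)|\,d\zeta_1d\zeta_2\lesssim N_0^{-\gamma}\log^2(2N_0)\,(L_0L_1L_2)^{\frac12}.
\]
\end{theorem}

\begin{remark}
The exponent $\gamma$ is optimal, by the examples in Section \ref{sec:sharp}. The bound does not involve $N_1$ or $N_2$.
\end{remark}

This estimate gives the following local theory.

\begin{theorem}[Well-posedness]\label{thm:lwp}
Let $d\in\{2,3\}$ and
\begin{equation}\label{eq:range}
0\le s-l\le1,\qquad l>-\gamma,\qquad 2s>l+1-\gamma .
\end{equation}
For every $R>0$ there is $T>0$ such that all data of norm less than $R$ in $\cH^{s,l}(\R^{d-1}\times\T)$ give a solution $(u,n,\partial_tn)\in C([-T,T];\cH^{s,l})$ of \eqref{eq:Z}. The solution is unique in the Bourgain space of Section \ref{sec:lwp}, and it depends real-analytically on the data.
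\end{theorem}

\begin{remark}
On the line $l=s-\frac12$, condition \eqref{eq:range} reads $s>\frac12-\gamma$. For $c\notin\Z$ it also covers the energy regularity $(s,l)=(1,0)$, including on the slab.
\end{remark}

Finally, neither of the last two inequalities in \eqref{eq:range} can be lowered.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $d\in\{2,3\}$.
\begin{enumerate}
\item[(i)] Suppose that $l<-\gamma$ or $2s<l+1-\gamma$. Then there is no $T>0$ for which the flow on $H^\infty$ data extends to a $C^2$ map from a neighborhood of zero in $\cH^{s,l}$ to $C([0,T];\cH^{s,l})$.
\item[(ii)] Suppose that $0\le s-l\le1$, $l>-\gamma$ and $2s<l+1-\gamma$. Then there are $T>0$ and $H^\infty$ data tending to zero in $\cH^{s,l}$ whose solutions satisfy $\|(n,\partial_tn)(t)\|_{H^l\times H^{l-1}}\to\infty$ for every $t\in(0,T]$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not settle the boundary lines $l=-\gamma$ and $2s=l+1-\gamma$. The restriction $0\le s-l\le1$ comes from interactions between high and low Schr\"odinger frequencies, and we do not claim that it is optimal. For $l<-\gamma$ we prove only that the flow is not $C^2$.
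\end{remark}

\subsection{Organization of the rest of this paper}

Section \ref{sec:tri} contains the proof of Theorem \ref{thm:tri}, which is the main part of the work. We cut a positive kernel by a polynomial inequality in the frequencies, and apply Cauchy--Schwarz in different variables on the pieces. A kernel decomposition of this kind was used by Deng, Fan and Zhao \cite{DFZ} for a quadrilinear form on $\R\times\Z$. The use of nonlinear Loomis--Whitney inequalities \cite{BCW} for \eqref{eq:Z} goes back to \cite{BHHT,BH}, and versions on lattices appear in \cite{Kis,KS}. Section \ref{sec:lwp} deduces Theorem \ref{thm:lwp}, following the scheme of \cite{GTV,BHHT,Kis}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}. Section \ref{sec:sum} compares the known results and lists some open problems.

\subsection{Notations}

Implicit constants in $\lesssim$ and $\sim$ may depend on $c$, $s$, $l$ and $\varepsilon$. For dyadic $N\ge2$, the notation $|k|\approx N$ means $N/2<|k|\le N$, while $|k|\approx1$ means $|k|\le1$. We write $\Lmin\le\Lmed\le\Lmax$ for $L_0,L_1,L_2$ in increasing order, and $N_{\min}=\min_jN_j$. The group $\Z$ carries counting measure. We call $\xi$ the horizontal and $\eta$ the vertical component of $k$. The area of the parallelogram spanned by $p$ and $q$ is $|p\wedge q|$.

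\section{Trilinear estimate: Proof of Theorem \ref{thm:tri}}\label{sec:tri}

In this section $c$ may have either sign, so that $g_0$ is supported where $|\tau+c|k||\approx L_0$. We assume $g_j\ge0$.

Let $\Gamma$ be a finite product of copies of $\R$ and $\Z$. For $E\subset\Gamma\times\Gamma$, let $\|E\|_\Gamma$ be the best constant in
\[
\iint_Ef_0(t_1-t_2)f_1(t_1)f_2(t_2)\,dt_1dt_2\le\|E\|_\Gamma\prod_{j=0}^2\|f_j\|_{L^2(\Gamma)},\qquad f_j\ge0 .
\]
This quantity is monotone and subadditive in $E$. We drop the subscript when $\Gamma=\R^{d-1}\times\Z$.

\begin{lemma}\label{lem:CS}
\begin{enumerate}
\item[(i)] Suppose that, for one of the three variables $t_1$, $t_2$, $t_1-t_2$, every fiber of $E$ has measure at most $H$. Then $\|E\|_\Gamma\le H^{1/2}$.
\item[(ii)] Let $\Gamma=\Gamma'\times\Gamma''$, and let $F\subset\Gamma''\times\Gamma''$ contain the projection of $E$. If every slice of $E$ over a point of $F$ has norm at most $K$, then $\|E\|_\Gamma\le K\|F\|_{\Gamma''}$.
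\end{enumerate}
\end{lemma}

\begin{proof}
For (i), say the variable is $t_1$. By Cauchy--Schwarz the integral is at most
\[
\Big(\iint_Ef_1(t_1)^2\Big)^{\frac12}\Big(\iint f_0(t_1-t_2)^2f_2(t_2)^2\Big)^{\frac12}\le H^{\frac12}\prod_j\|f_j\|_2 .
\]
The other two cases are the same. For (ii), integrate over $\Gamma'$ first, and then apply the definition of $\|F\|_{\Gamma''}$ to the functions $t''\mapsto\|f_j(\cdot,t'')\|_{L^2(\Gamma')}$.
\end{proof}

We need the following special case of Duncan's algebraic Brascamp--Lieb inequality, which rests on the Kakeya--Brascamp--Lieb inequality of \cite{Zha,ZK}.

\begin{lemma}[Duncan \cite{Dun}]\label{lem:Duncan}
Let $\Sigma\subset\R^4$ be a smooth hypersurface that is relatively open in an algebraic hypersurface of degree at most four. Let $\pi_0,\pi_1,\pi_2:\R^4\to\R^2$ be linear. For $x\in\Sigma$, let $\mathrm{BL}(x)$ be the best constant in
\[
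\int_{T_x\Sigma}\prod_jf_j(\pi_jy)\,d\sigma(y)\le\mathrm{BL}(x)\prod_j\|f_j\|_{L^2(\R^2)},\qquad f_j\ge0 .
\]
Then, with an absolute constant $C$,
\[
\int_\Sigma\prod_jf_j(\pi_jx)\,\frac{d\sigma(x)}{\mathrm{BL}(x)}\le C\prod_j\|f_j\|_{L^2(\R^2)} .
\]
\end{lemma}

On every horizontal or vertical plane, the resonance function of \eqref{eq:Z} will have the form, up to an additive constant,
\[
\Phi_h(p,q)=|p|^2-|q|^2-c\sqrt{|p-q|^2+h^2},\qquad p,q\in\R^2,\quad h\in\R .
\]

\begin{lemma}\label{lem:LW}
Let $S=\{(p,q):|\Phi_h(p,q)-\theta|\le1,\ |p\wedge q|\ge D\}$. Uniformly in $h,\theta\in\R$,
\begin{align}
\|S\|_{\R^2}&\lesssim D^{-\frac12}&&\text{for }D>0,\label{eq:LW}\\
\|S\cap\{|p|,|q|\le Y\}\|_{\R\times\Z}&\lesssim(Y/D)^{\frac12}&&\text{for }D,Y\ge1 .\label{eq:LWZ}
\end{align}
\end{lemma}

\begin{proof}
\underline{Proof of \eqref{eq:LW}.} Put $v=c(p-q)(|p-q|^2+h^2)^{-1/2}$, $\alpha_1=2p-v$ and $\alpha_2=2q-v$. Then $\nabla\Phi_h=(\alpha_1,-\alpha_2)$. Since $v$ is parallel to $p-q$,
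\[
\omega:=|\alpha_1\wedge\alpha_2|=4|p\wedge q| .
\]
Hence $\Sigma=\{\Phi_h=\theta',\ p\wedge q\ne0\}$ is a smooth hypersurface for every $\theta'$. It is relatively open in the quartic $(|p|^2-|q|^2-\theta')^2=c^2(|p-q|^2+h^2)$.

We compute on its tangent space, where $d\sigma/|\nabla\Phi_h|=\delta(\alpha_1\cdot p'-\alpha_2\cdot q')\,dp'dq'$. Write $f_j(p')=\tilde f_j(\alpha_1\cdot p',\alpha_2\cdot p')$, so that $\|\tilde f_j\|_2=\omega^{1/2}\|f_j\|_2$. By Cauchy--Schwarz, first in $(x,y)$ and then in $t$,
\begin{align*}
\iint f_0(p'-q')f_1(p')f_2(q')\,\delta(\alpha_1\cdot p'-\alpha_2\cdot q')\,dp'dq'
&=\omega^{-2}\iiint\tilde f_0(t-y,x-t)\tilde f_1(t,x)\tilde f_2(y,t)\,dx\,dy\,dt\\
&\le\omega^{-\frac12}\prod_j\|f_j\|_2 .
\end{align*}
Thus $\mathrm{BL}\le|\nabla\Phi_h|\,\omega^{-1/2}$, and Lemma \ref{lem:Duncan} gives
\[
\int_\Sigma|p\wedge q|^{\frac12}f_0(p-q)f_1(p)f_2(q)\,\frac{d\sigma}{|\nabla\Phi_h|}\lesssim\prod_j\|f_j\|_2 .
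\]
Integrating over $|\theta'-\theta|\le1$ with the coarea formula proves \eqref{eq:LW}.

\underline{Proof of \eqref{eq:LWZ}.} Given $f_j$ on $\R\times\Z$, define $F_j$ on $\R^2$ by $F_j(x,\eta+t)=Y^{1/2}f_j(x,\eta)$ for $\eta\in\Z$ and $|t|\le\frac1{4Y}$, and by zero elsewhere. Then $\|F_j\|_2\sim\|f_j\|_2$. Moving $p$ and $q$ vertically by at most $\frac1{8Y}$ changes $\Phi_h$ by $O(1)$ and $|p\wedge q|$ by at most $\frac14$. So the Euclidean integral of the $F_j$ over $\{|\Phi_h-\theta|\lesssim1,\ |p\wedge q|\ge D/2\}$ is at least a constant times $Y^{3/2}Y^{-2}$ times the lattice integral. Now apply \eqref{eq:LW} with $O(1)$ values of $\theta$.
\end{proof}

The next lemma handles large modulations. We write $\zeta_0=\zeta_1-\zeta_2$.

\begin{lemma}\label{lem:rough}
For fixed $\eta_1,\eta_2$, the support conditions of Theorem \ref{thm:tri} define a set of norm $O((\Lmin\Lmed)^{1/2})$ in the variables $(\tau,\xi)$. Moreover,
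\begin{equation}\label{eq:rough}
I\lesssim(\Lmin\Lmed)^{\frac12}N_{\min}^{\frac12}\qquad\text{and}\qquad I\lesssim\Lmin^{\frac12}N_{\min}^{\frac32}.
\end{equation}
\end{lemma}

\begin{proof}
If $\psi$ is $|c|$-Lipschitz on $\R^{d-1}$ and $L\ge1$, then
\begin{equation}\label{eq:annulus}
\big|\{\xi\in\R^{d-1}:||\xi|^2+\psi(\xi)|\le L\}\big|\lesssim L .
\end{equation}
Indeed, the radial derivative of $|\xi|^2+\psi$ is at least $|\xi|$ when $|\xi|\ge1+|c|$, and $d-1\le2$.

Suppose that $\Lmax=L_1$, and fix $\zeta_1$. For each $\xi_2$, the variable $\tau_2$ lies in a set of measure $O(\Lmin)$. This set is empty unless $|\xi_2|^2+c|k_1-k_2|$ is within $O(\Lmed)$ of a constant. By \eqref{eq:annulus} the fiber has measure $O(\Lmin\Lmed)$, and Lemma \ref{lem:CS}(i) applies. The case $\Lmax=L_2$ is the same.

Suppose that $\Lmax=L_0$. Let $u_j$ be the inverse Fourier transform of $g_j(\cdot,\cdot,\eta_j)$. It suffices to bound $\|u_1\overline{u_2}\|_2=\|u_1u_2\|_2$. For fixed $\zeta_1+\zeta_2$, the quantity $|\xi_1-\xi_2|^2$ is within $O(\Lmed)$ of a constant, so the fiber again has measure $O(\Lmin\Lmed)$. Cauchy--Schwarz proves the first assertion.

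One of $\eta_0,\eta_1,\eta_2$ takes $O(N_{\min})$ values, so Lemma \ref{lem:CS} gives the first bound in \eqref{eq:rough}. For the second, note that for fixed $k_1,k_2$ one of the $\tau_j$ lies in an interval of length $O(\Lmin)$, and that one of the $k_j$ lies in a set of measure $O(N_{\min}^d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
Write $M=N_0$. By \eqref{eq:rough} we may assume that $M$ is large and that $\Lmax\le M^{3/2}$. Since $|k_1-k_2|\le M$, Cauchy--Schwarz over a partition into cubes lets us assume that $k_1$ lies in a fixed cube of side $M$. Put
\[
a=k_1-k_2=(\xi_a,\eta_a),\qquad b=k_1+k_2=(\xi_b,\eta_b),\qquad\Phi=|k_1|^2-|k_2|^2-c|a|=a\cdot b-c|a| .
\]
The modulations $\lambda_0=\tau_0+c|a|$ and $\lambda_j=\tau_j+|k_j|^2$, $j=1,2$, satisfy $\lambda_1-\lambda_2-\lambda_0=\Phi$. Hence only pairs $(k_1,k_2)$ with
\begin{equation}\label{eq:standing}
M/2<|a|\le M,\qquad|\Phi|\le3\Lmax\le3M^{\frac32}
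\end{equation}
contribute. All sets below consist of pairs that satisfy \eqref{eq:standing} and have $k_1$ in the fixed cube.

Let $\delta=\operatorname{dist}(c,\Z)/100$ if $c\notin\Z$, and $\delta=1/100$ otherwise. We first remove the nearly vertical interactions
\[
V=\{|b|\le16M^{\frac12},\ |\xi_a|\le\delta M^{\frac12}\}.
\]
On $V$ we have $|\eta_a|\ge M/3$ and
\begin{equation}\label{eq:vertical}
\big|\Phi-\eta_a(\eta_b-c\operatorname{sgn}\eta_a)\big|\le17\delta M .
\end{equation}
So for fixed $\eta_a$ the integer $\eta_b$ takes $O(1+\Lmax/M)$ values. By Lemmas \ref{lem:CS} and \ref{lem:rough}, the contribution of $V$ to $I$ is
\[
\lesssim(\Lmin\Lmed)^{\frac12}(1+\Lmax/M)^{\frac12}\lesssim(L_0L_1L_2)^{\frac12}.
\]
This suffices when $c\in\Z$. When $c\notin\Z$, estimate \eqref{eq:vertical} forces $\Lmax\gtrsim M$, and the contribution is $O(M^{-1/2}(L_0L_1L_2)^{1/2})$.

We split the complement of $V$ into blocks $E=E(B,X)$. The parameter $B$ runs over the numbers $16M^{1/2}2^j$ with $j\ge0$. We require $|b|\le B$, and also $|b|>B/2$ if $j\ge1$. The parameter $X$ is dyadic, and we require $\max(|\xi_a|,|\xi_b|)\approx X$. Set
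\[
m=\min(M,B),\qquad Y=\max(M,B),\qquad\rho=mM^{-\frac12},
\]
so that $m\ge M^{1/2}$ and $mY=MB$. By \eqref{eq:standing} we have $|a\cdot b|\le4M^{3/2}$. If $j\ge1$, this is at most $\frac12|a||b|$, and therefore
\begin{equation}\label{eq:wedge}
|a\wedge b|\gtrsim MB\qquad\text{on $E$, if }j\ge1 .
\end{equation}
Every nonempty block satisfies
\begin{equation}\label{eq:Xm}
X\gtrsim m .
\end{equation}
For $j=0$ this holds because $|\xi_a|>\delta M^{1/2}$. For $j\ge1$ it follows from \eqref{eq:wedge} and $|a\wedge b|\lesssim XY$. Since $b$ varies by only $O(M)$, there are $O(\log^2M)$ nonempty blocks.

Next we remove the time frequencies. For $\nu\in\Z$, let $f_{j,\nu}(k)$ be the $L^2$ norm of $g_j(\cdot,k)$ over the interval where $\lambda_j\in[\nu,\nu+1]$. Fix $\nu_0,\nu_1,\nu_2$ and $k_1,k_2$. The corresponding integral in $\tau_1,\tau_2$ is at most $f_{0,\nu_0}(a)f_{1,\nu_1}(k_1)f_{2,\nu_2}(k_2)$, and it vanishes unless $|\Phi-(\nu_1-\nu_2-\nu_0)|\le2$. Also $\sum_\nu\|f_{j,\nu}\|_2\lesssim L_j^{1/2}$. So the contribution of a block $E$ to $I$ is
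\[
\lesssim(L_0L_1L_2)^{\frac12}\sup_{\theta\in\R}\|E_\theta\|,\qquad E_\theta=E\cap\{|\Phi-\theta|\le1\}.
\]
Finally, we cut $E_\theta$ according to the area spanned by the horizontal components:
\[
E_\theta'=E_\theta\cap\{|\xi_a\wedge\xi_b|>X\rho\},\qquad E_\theta''=E_\theta\cap\{|\xi_a\wedge\xi_b|\le X\rho\}.
\]
When $d=2$ the first set is empty. Propositions \ref{prop:large} and \ref{prop:small} below bound the norms of both sets by $O(M^{-1/4})$. Summing over the blocks completes the proof.
\end{proof}

\begin{proposition}\label{prop:large}
For every block and every $\theta$, we have $\|E_\theta'\|\lesssim M^{-1/4}$.
\end{proposition}

\begin{proposition}\label{prop:small}
For every block and every $\theta$, we have $\|E_\theta''\|\lesssim M^{-1/4}$.
\end{proposition}

Before the proofs, we explain informally where the exponent comes from. Waves interact weakly if they separate quickly in an unbounded direction. Three waves with vertical frequencies of size $M$ do not separate at all, but for $c\notin\Z$ they miss resonance by an amount of order $M$. Horizontal frequencies of size $M^{1/2}$ are needed to make up the difference. The waves then separate with speed $M^{1/2}$, which gains $M^{-1/4}$. Triples with equal velocities in the unbounded direction play a similar role for the Zakharov--Kuznetsov equation on the cylinder \cite{CL}.

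Both proofs use the following count.

\begin{lemma}\label{lem:count}
For fixed $\eta_a$, the integer $\eta_b$ takes $O(Xm/M)$ values on $E_\theta$.
\end{lemma}

\begin{proof}
Suppose that $X\ge M/4$. We have $|\eta_b|\le B$, and $\eta_b=2\eta_1-\eta_a$ lies in an interval of length $2M$. So there are $O(m)$ values.

Suppose that $X<M/4$. Then $|\eta_a|\ge M/4$. Also $|\xi_a\cdot\xi_b|\le X\min(X,B)\le Xm$ and $0\le|a|-|\eta_a|\le X$. Hence
\[
\big|\eta_a\eta_b-c|\eta_a|-\theta\big|\lesssim Xm ,
\]
which leaves $O(1+Xm/M)$ values. By \eqref{eq:Xm}, we have $Xm\gtrsim m^2\ge M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
Here $d=3$, and we slice by horizontal planes. For fixed $\eta_1,\eta_2$,
\[
\Phi=\Phi_{\eta_a}(\xi_1,\xi_2)+\eta_1^2-\eta_2^2,\qquad|\xi_1\wedge\xi_2|=\tfrac12|\xi_a\wedge\xi_b|>\tfrac12X\rho .
\]
By \eqref{eq:LW}, each slice has norm $O((X\rho)^{-1/2})$. Lemmas \ref{lem:CS} and \ref{lem:count} then give
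\[
\|E_\theta'\|\lesssim(X\rho)^{-\frac12}\Big(\frac{Xm}{M}\Big)^{\frac12}=M^{-\frac14}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
\textbf{Case 1:} $j=0$. Now $m\sim M^{1/2}$, $\rho\sim1$ and $|\xi_a|\gtrsim X$. Fix $a$ and $\eta_b$. The condition $|\Phi-\theta|\le1$ confines the component of $\xi_b$ along $\xi_a$ to an interval of length $O(1/X)$. If $d=3$, the perpendicular component is $O(\rho)$. By Lemma \ref{lem:count}, the fiber of $E_\theta''$ over $a$ has measure
\[
\lesssim\frac{Xm}{M}\cdot\frac1X\sim M^{-\frac12}.
\]
Lemma \ref{lem:CS}(i) gives the claim.

\textbf{Case 2:} $j\ge1$ and $d=2$. We have $|k_1|,|k_2|\le Y$, and $|k_1\wedge k_2|\gtrsim MB$ by \eqref{eq:wedge}. So \eqref{eq:LWZ} gives
\[
\|E_\theta''\|\lesssim\Big(\frac{Y}{MB}\Big)^{\frac12}=m^{-\frac12}\le M^{-\frac14}.
\]

\textbf{Case 3:} $j\ge1$ and $d=3$. The vectors $\xi_a,\xi_1,\xi_2$ are the sides of a triangle of area at most $X\rho$. The two longest have length comparable to $X$, so the lines they span make an angle $O(\rho/X)$. After splitting into three subsets, we may fix which two are the longest.

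Partition the set of directions into arcs of length comparable to $\rho/X$, and apply Cauchy--Schwarz over the arcs to the two corresponding functions. This reduces matters to the case where both vectors make an angle $O(\rho/X)$ with a fixed line. Rotate the horizontal plane so that this line is the first axis, and write
\[
\xi_i=(x_i,z_i),\qquad p_i=(x_i,\eta_i)\in\R\times\Z,\qquad i=1,2 .
\]
Each side of the triangle is a sum or difference of the other two, so $|z_1|,|z_2|\lesssim\rho$.

We now slice by vertical planes. For fixed $z_1,z_2$, we have $\Phi=\Phi_{z_1-z_2}(p_1,p_2)+z_1^2-z_2^2$. Moreover,
\[
|a\wedge b|\le2|p_1\wedge p_2|+O(\rho Y),\qquad\rho Y=M^{-\frac12}MB .
\]
Since $M$ is large, \eqref{eq:wedge} gives $|p_1\wedge p_2|\gtrsim MB$. As in Case 2, each slice has norm $O(m^{-1/2})$. Lemma \ref{lem:CS} in the variables $z_1,z_2$ now yields
\[
\|E_\theta''\|\lesssim m^{-\frac12}\rho^{\frac12}=M^{-\frac14}.\qedhere
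\]
\end{proof}

\section{Well-posedness: Proof of Theorem \ref{thm:lwp}}\label{sec:lwp}

From now on $c>0$. Let $\Omega=c\max(|\nabla|,1)$ and $w=n+i\Omega^{-1}\partial_tn$. Then $\|w\|_{H^l}\sim\|(n,\partial_tn)\|_{H^l\times H^{l-1}}$, and \eqref{eq:Z} is equivalent to
\begin{equation}\label{eq:first}
\begin{cases}
i\partial_tu+\Delta u=\frac12(w+\overline w)u,\\
i\partial_tw-c|\nabla|w=Aw-\Omega^{-1}\Delta|u|^2 .
\end{cases}
\end{equation}
Here $Aw=(\Omega-c|\nabla|)w-\Omega^{-1}(\Omega^2+c^2\Delta)\operatorname{Re}w$ is bounded and involves only frequencies $|k|\le1$.

Let $u_{N,L}$ be the part of $u$ with $|k|\approx N$ and $|\tau+|k|^2|\approx L$. Define
\[
\|u\|_{\cS^{s,\beta}}^2=\sum_NN^{2s}\Big(\sum_LL^\beta\|u_{N,L}\|_{L^2}\Big)^2 ,
\]
and define $\cW^{l,\beta}$ in the same way with $\tau+c|k|$. Let $\chi\in C_c^\infty(\R)$ equal one on $[-1,1]$. We use the standard facts that $\cS^{s,1/2}\subset C(\R;H^s)$ and that, for $0<\beta\le\frac12$ and $0<T\le1$,
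\begin{equation}\label{eq:linear}
\begin{gathered}
\Big\|\chi(t)\Big(e^{it\Delta}\phi+\int_0^te^{i(t-t')\Delta}F(t')\,dt'\Big)\Big\|_{\cS^{s,1/2}}\lesssim\|\phi\|_{H^s}+\|F\|_{\cS^{s,-1/2}},\\
\|\chi(t/T)u\|_{\cS^{s,\beta}}\lesssim T^{\frac12-\beta}\|u\|_{\cS^{s,1/2}} .
\end{gathered}
\end{equation}
The same facts hold for $\cW$. They are properties of the Besov spaces $B^\beta_{2,1}$ in the time variable, and do not depend on the spatial domain; see \cite{BHHT,Kis}.

\begin{proposition}\label{prop:bilinear}
Assume \eqref{eq:range}. There is $\beta\in(0,\frac12)$ such that
\begin{align}
\|wu\|_{\cS^{s,-1/2}}+\|\overline wu\|_{\cS^{s,-1/2}}&\lesssim\|w\|_{\cW^{l,1/2}}\|u\|_{\cS^{s,\beta}}+\|w\|_{\cW^{l,\beta}}\|u\|_{\cS^{s,1/2}},\label{eq:b1}\\
\|u\overline v\|_{\cW^{l+1,-1/2}}&\lesssim\|u\|_{\cS^{s,1/2}}\|v\|_{\cS^{s,\beta}}+\|u\|_{\cS^{s,\beta}}\|v\|_{\cS^{s,1/2}}.\label{eq:b2}
\end{align}
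\end{proposition}

\begin{proof}
By duality, each dyadic piece of each product is controlled by the form $I$. Passing from $w$ to $\overline w$ changes the sign in Theorem \ref{thm:tri}. Note that \eqref{eq:range} implies $s>0$ and $l>-\frac14$. Fix a small $\varepsilon>0$, and a large constant $C$ depending on $c$.

\textbf{Case 1:} $C^{-1}\le N_1/N_2\le C$. Then $N_0\lesssim N_1$. A geometric mean of Theorem \ref{thm:tri} and the second bound in \eqref{eq:rough} gives
\[
I\lesssim N_0^{-\gamma+\varepsilon}(L_0L_1L_2)^\beta ,
\]
provided that $\beta<\frac12$ is close enough to $\frac12$. The sum over the output modulation converges, since $\sum_LL^{\beta-1/2}<\infty$. What remains is the factor
\[
N_0^{-l-\gamma+\varepsilon}\quad\text{in \eqref{eq:b1}},\qquad\qquad N_0^{l+1-\gamma+\varepsilon}N_1^{-2s}\quad\text{in \eqref{eq:b2}} .
\]
The first is summable in $N_0$ because $l>-\gamma$, and the sum over $N_1\sim N_2$ is diagonal. The second is summable in $N_0\lesssim N_1$ and in $N_1$ because $2s>l+1-\gamma>0$.

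\textbf{Case 2:} $N:=\max(N_1,N_2)>CK$, where $K:=\min(N_1,N_2)$. Then $N_0\sim N$ and $|\Phi|\gtrsim N^2$, so $\Lmax\gtrsim N^2$. A geometric mean of the two bounds in \eqref{eq:rough} gives
\[
I\lesssim K^{\frac12+\varepsilon}(\Lmin\Lmed)^\beta .
\]
If the output has the largest modulation, we use $\sum_{L\gtrsim N^2}L^{-1/2}\lesssim N^{-1}$. If an input has the largest modulation, we use $1\lesssim N^{-1}\Lmax^{1/2}$ and sum over the output modulation as in Case 1. Either way we gain $N^{-1}$, and at most one input is measured with the exponent $\frac12$. The remaining factors are
\[
N^{s-l-1}K^{\frac12+\varepsilon-s},\qquad N^{-s-l-1}K^{\frac12+\varepsilon+s},\qquad N^{l-s}K^{\frac12+\varepsilon-s}.
\]
They correspond to \eqref{eq:b1} with output frequency $N$, to \eqref{eq:b1} with output frequency $K$, and to \eqref{eq:b2}.

The second factor is summable in $K\le N$ and in $N$, because $l>-\frac12$. For the first and third, the sum over the high frequency is diagonal, so it suffices to bound the sum over $K\le N$ uniformly in $N$. If $s>\frac12+\varepsilon$, this follows from $0\le s-l\le1$. Otherwise the two sums are at most constant multiples of
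\[
N^{-l-\frac12+\varepsilon}\log N\qquad\text{and}\qquad N^{l+\frac12+\varepsilon-2s}\log N ,
\]
and both are bounded by \eqref{eq:range}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lwp}]
Let $Z_T$ be the space of restrictions of $\cS^{s,1/2}\times\cW^{l,1/2}$ to $[-T,T]$, with the quotient norm. Let $\mathcal D$ be the Duhamel map of \eqref{eq:first}. The operator $\Omega^{-1}\Delta$ has order one, and
\[
\|Aw\|_{\cW^{l,-1/2}}\lesssim\|w\|_{L^2_tH^l}\lesssim\|w\|_{\cW^{l,\beta}} .
\]
Apply Proposition \ref{prop:bilinear} to extensions multiplied by $\chi(t/T)$, and use \eqref{eq:linear}. For $U,U'\in Z_T$ and data of norm less than $R$, this gives
\begin{align*}
\|\mathcal DU\|_{Z_T}&\lesssim R+T^{\frac12-\beta}\big(\|U\|_{Z_T}+\|U\|_{Z_T}^2\big),\\
\|\mathcal DU-\mathcal DU'\|_{Z_T}&\lesssim T^{\frac12-\beta}\big(1+\|U\|_{Z_T}+\|U'\|_{Z_T}\big)\|U-U'\|_{Z_T}.
\end{align*}
For $T=T(R)$ small, $\mathcal D$ is therefore a contraction on a ball of radius $O(R)$. The second estimate, applied on successive short intervals, gives uniqueness in $Z_T$. Since $\mathcal D$ is a polynomial in $U$ and the data, its fixed point is a real-analytic function of the data.
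\end{proof}

\section{Sharpness: Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We first construct resonant boxes. Let $N$ be a large integer, and let $\varepsilon_0>0$ be a small constant depending on $c$. If $c\in\Z$, take
\[
k_1^*=(0,N+c),\qquad k_2^*=(0,-N),\qquad Q=\{(\xi,0):|\xi|\le\varepsilon_0\}.
\]
If $c\notin\Z$, let $r>0$ solve $r^2=c\sqrt{r^2+4N^2}$, so that $r\sim N^{1/2}$, and take
\[
k_1^*=(re_1,N),\qquad k_2^*=(0,-N),\qquad Q=\{(\xi,0):|\xi\cdot e_1|\le\varepsilon_0N^{-\frac12},\ |\xi|\le\varepsilon_0\}.
\]
In both cases $\Phi(k_1^*,k_2^*)=0$, and $\Phi$ varies by $O(\varepsilon_0)$ on $Q_1\times Q_2$, where $Q_j=k_j^*+Q$. Hence
\begin{equation}\label{eq:boxes}
|\Phi|\le1\quad\text{on }Q_1\times Q_2,\qquad|Q|\sim N^{-2\gamma}.
\end{equation}
All frequencies in $Q_1$, $Q_2$ and $Q_0=Q_1-Q_2$ have size comparable to $N$, so the operator $A$ in \eqref{eq:first} does not affect the computations below. Taking indicator functions of unit thickenings of these boxes, lifted to the characteristic surfaces, shows that the exponent in Theorem \ref{thm:tri} is optimal.

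\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\underline{Proof of (i).} We may assume that $T\le1$ is small. By Theorem \ref{thm:lwp}, the flow is analytic near zero on every finite-dimensional space of $H^\infty$ data. Its quadratic part is the second Picard iterate $(u^{(2)},w^{(2)})$. A $C^2$ extension would thus imply
\begin{equation}\label{eq:C2}
\|u^{(2)}(T)\|_{H^s}+\|w^{(2)}(T)\|_{H^l}\lesssim\|u_0\|_{H^s}^2+\|w_0\|_{H^l}^2 .
\end{equation}

Take $\widehat{u_0}=N^{-s}\one_{Q_2}$ and $\widehat{w_0}=N^{-l}\one_{Q_0}$. The term $\overline wu$ does not contribute to frequencies $k_1\in Q_1$. For such $k_1$, by \eqref{eq:boxes},
\[
|\widehat{u^{(2)}}(T,k_1)|\sim N^{-s-l}\Big|\int_0^T\!\!\int_{Q_2}e^{it\Phi}\,dk_2\,dt\Big|\sim TN^{-s-l}|Q| .
\]
So \eqref{eq:C2} gives $TN^{-l}|Q|^{3/2}\lesssim|Q|$. Letting $N\to\infty$, we obtain $l\ge-\gamma$.

Next take $\widehat{u_0}=\one_{Q_1}+\one_{Q_2}$ and $w_0=0$. Let $a\in Q_*:=k_1^*-k_2^*+Q$. Only pairs in $Q_1\times Q_2$ have difference $a$, and those that do have measure comparable to $|Q|$. Hence, for $0<t\le1$,
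\[
|\widehat{w^{(2)}}(t,a)|\sim N\Big|\int_0^t\!\!\int_{Q_1\cap(a+Q_2)}e^{-it'\Phi}\,dk_1\,dt'\Big|\sim tN|Q| .
\]
Let $P_*$ be the Fourier projection to $Q_*$. For all real $s',l'$, it follows that
\begin{equation}\label{eq:lower}
\|P_*w^{(2)}(t)\|_{H^{l'}}\gtrsim tN^{l'+1-\gamma-2s'}\|u_0\|_{H^{s'}}^2 .
\end{equation}
Comparing with \eqref{eq:C2}, we obtain $2s\ge l+1-\gamma$. This proves (i).

\underline{Proof of (ii).} The hypotheses imply $l\le s<1-\gamma$. Choose $l'$ and $\varepsilon>0$ with
\[
\max(-\gamma,\,2s-1+\gamma)<l'<l,\qquad5\varepsilon<\min(l-l',1),
\]
and define $s'$ by $2s'=l'+1-\gamma+\varepsilon$. Then $s'>s$, and $(s',l')$ satisfies \eqref{eq:range}.

Take $w_0=0$, and let $\widehat{u_0}$ be the multiple of $\one_{Q_1}+\one_{Q_2}$ with $\|u_0\|_{H^{s'}}=N^{-2\varepsilon}$. These data tend to zero in $\cH^{s,l}$. By Theorem \ref{thm:lwp} at $(s',l')$, the solutions exist on a fixed interval $[0,T]$ with $T\le1$, and analyticity gives
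\[
\|w-w^{(2)}\|_{C([0,T];H^{l'})}\lesssim N^{-6\varepsilon}.
\]
Fix $t\in(0,T]$. By \eqref{eq:lower}, we have $\|P_*w(t)\|_{H^{l'}}\gtrsim tN^{-5\varepsilon}$ for large $N$. Therefore
\[
\|w(t)\|_{H^l}\gtrsim tN^{l-l'-5\varepsilon}\longrightarrow\infty .\qedhere
\]
\end{proof}

\section{Summary and Open problems}\label{sec:sum}

Table \ref{tab} places our results among the known ones on the line $l=s-\frac12$.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Geometry}&\textbf{Sound speed}&\textbf{Range}&\textbf{Reference}\\
\hline
$\R^2$&any&$s\ge0$&Bejenaru--Herr--Holmer--Tataru \cite{BHHT}\\
\hline
$\R^3$&any&$s>0$&Bejenaru--Herr \cite{BH}\\
\hline
$\T^2$&any&$s\ge\frac12$&Kishimoto \cite{Kis}\\
\hline
$\T^3$&any&$s>\frac12$&Kinoshita--Nakamura--Sanwal \cite{KNS}\\
\hline
$\R\times\T$, $\R^2\times\T$&$c\in\Z$&$s>\frac12$&Theorems \ref{thm:lwp} and \ref{thm:sharp}\\
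\hline
$\R\times\T$, $\R^2\times\T$&$c\notin\Z$&$s>\frac14$&Theorems \ref{thm:lwp} and \ref{thm:sharp}\\
\hline
\end{tabular}
\medskip
\caption{Local well-posedness of the Zakharov system in $H^s\times H^{s-\frac12}\times H^{s-\frac32}$.}\label{tab}
\end{table}

The first open question is the endpoint $(s,l)=(\frac14,-\frac14)$. Removing the logarithm from Theorem \ref{thm:tri} would not settle it, since the sum over modulations also needs a gain. In the example of Section \ref{sec:sharp}, two of the three waves are nearly at rest horizontally. This suggests adding a local smoothing norm for the third wave to the solution space.

It is also unknown whether the flow extends continuously to some $s<\frac14$ on the line $l=s-\frac12$. Theorem \ref{thm:sharp} excludes a $C^2$ flow there, but its norm inflation statement requires $l>-\frac14$.

Finally, our constants deteriorate as $c$ approaches an integer. It would be interesting to describe the passage between the exponents $\frac14$ and $\frac12$, and the Euclidean limit of large period, by estimates that are uniform in these parameters.

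\end{document}
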